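\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh} #1)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gm}{\mathbb{G}_m}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A fixed point and the Lekili--Ueda conjecture]{Line bundles do not generate the Grothendieck group of the maximally-graded Klein cubic threefold}
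\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favero, Kaplan and Kelly proved that the quotient of the Klein cubic threefold by its diagonal symmetries has no full exceptional collection of line bundles. We deduce this from the Hilbert polynomial of a single fixed point. We also give short proofs of their two counts: a full exceptional collection has 54 objects, and the longest exceptional collection of line bundles has 24.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. An \emph{invertible polynomial} is a sum of $n$ monomials $w=\sum_{i=1}^n\prod_{j=1}^n x_j^{a_{ij}}$ with $\det(a_{ij})\neq0$ which is quasihomogeneous for some positive weights and whose only critical point is the origin. Write $\Gamma_w$ for the group of invertible diagonal matrices that multiply $w$ by a scalar, and set
$$
X_w:=\big[\,(\{w=0\}\setminus 0)\,/\,\Gamma_w\,\big].
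$$

\begin{conjecture}[Lekili--Ueda \cite{LU18}; see Conjecture 1.1 of \cite{FKK}]\label{conj}
If $w$ is invertible, then some direct sum of line bundles is a tilting object of $\dbcoh{X_w}$.
\end{conjecture}

Favero, Kaplan and Kelly disproved this using the Klein cubic
\begin{equation}\label{klein}
w=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1 .
\end{equation}

\begin{theorem}[\cite{FKK}]\label{main}
Let $w$ be the polynomial~\eqref{klein}.
\begin{enumerate}
\item[(a)] The category $\dbcoh{X_w}$ has no full exceptional collection of line bundles, and Conjecture~\ref{conj} fails for $w$.
\item[(b)] Every full exceptional collection in $\dbcoh{X_w}$ has length $54$.
\item[(c)] The greatest length of an exceptional collection of line bundles on $X_w$ is $24$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof. The counterexample (a) turns out to need neither (b) nor (c). An integer combination of Hilbert polynomials of line bundles on a smooth cubic threefold, if it is constant, is a multiple of $3$. But the point $(1:0:0:0:0)$ lies on the Klein cubic, is fixed by every diagonal matrix, and has Hilbert polynomial $1$. So line bundles do not generate the Grothendieck group $K_0(X_w)$.

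\subsection{Relation to current literature}

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{FKK}, where (a) is obtained by comparing (b) with (c). There, (b) uses the comparison of Hochschild homology with Chen--Ruan cohomology, together with Griffiths residues to find the group action on the middle cohomology. Part (c) uses a table of monomials and a study of cycles of nonzero $\Ext$ classes.

Our proof of (a) uses none of this, and does not require computing $\Gamma_w$. Its one geometric input is the Grothendieck--Lefschetz theorem, which \cite{FKK} also needs. For (b) we use the classical Lefschetz fixed point formula, so that Hochschild homology and the middle cohomology never appear. For (c) we keep from \cite{FKK} the use of Serre duality, the division by parity, and the extremal example. Quadratic residues replace the table of monomials, and one rotation of the collection replaces the study of cycles. Such rotations are standard in the theory of helices \cite{Bon89}.

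Integrality obstructions to full collections of line bundles are known for varieties. Ananyevskiy, Auel, Garibaldi and Zainoulline showed that line bundles do not generate $K_0$ of a quadric threefold \cite[Proposition 4.1]{AAGZ}. Vial used the Hilbert polynomial to characterize projective space by its collection of line bundles \cite[Section 1]{Vial}. Lin, Zhang and Zhang record an obstruction coming from second Chern classes \cite[Lemma 2.1(iii)]{LZZ}. What we add is that a fixed point carries an obstruction of this kind over to the stack $X_w$. The Lefschetz formula was applied to exceptional collections earlier by Polishchuk \cite{Pol}.

\subsection{Plan of Paper}

Section~\ref{sec:hilb} contains the whole proof of (a), for a larger class of polynomials. Sections~\ref{sec:54} and~\ref{sec:24} are needed only for the exact counts (b) and (c), respectively.

\section{Hilbert polynomials of line bundles on $X_w$}\label{sec:hilb}

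In this section, $w$ is any invertible polynomial which is homogeneous of degree $d\geq2$ in $n\geq5$ variables. It defines a smooth hypersurface $Z_w\subset\PP^{n-1}$ of dimension $m=n-2\geq 3$. The Grothendieck--Lefschetz theorem \cite[Chapter IV, Corollary 3.2]{Har70} says that every line bundle on such a hypersurface is $\OO(a)$ for an integer $a$, which we call its \emph{degree}.

A coherent sheaf $F$ on $X_w$ is a $\Gamma_w$-equivariant coherent sheaf on the punctured cone $\{w=0\}\setminus0$. Remembering only the action of the scalar matrices gives a sheaf $\overline F$ on $Z_w$. The functor $F\mapsto\overline F$ is exact and takes line bundles to line bundles. Thus the Hilbert polynomial is a homomorphism
$$
h\colon K_0(X_w)\longrightarrow\QQ[t],\qquad h(F)=\chi(Z_w,\overline F(t)).
$$

\begin{proposition}\label{prop:K0}
If some $x_i^d$ does not occur in $w$, then $K_0(X_w)$ is not generated by the classes of line bundles.
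\end{proposition}

\begin{proof}
The punctured $x_i$-axis is a closed $\Gamma_w$-stable subvariety of the punctured cone. Its structure sheaf is a sheaf $F$ on $X_w$ for which $\overline F$ is the structure sheaf of a point. Hence $h(F)=1$.

Let $P(t)=\chi(Z_w,\OO(t))=\frac{d}{m!}t^m+\cdots$, and write $\Delta f(t)=f(t+1)-f(t)$. By Newton's formula, a line bundle of degree $a\in\ZZ$ has Hilbert polynomial
$$
P(t+a)=\sum_{k=0}^m\binom ak\Delta^kP(t),
$$
which is an integer combination of $P,\Delta P,\ldots,\Delta^mP$. These polynomials have degrees $m,m-1,\ldots,0$, and $\Delta^mP=d$. An integer combination of them which is constant is therefore a multiple of $d$, and cannot equal $h(F)$.
\end{proof}

\begin{corollary}\label{cor:no}
If some $x_i^d$ does not occur in $w$, then $\dbcoh{X_w}$ has no full exceptional collection of line bundles, and no direct sum of line bundles is a tilting object.
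\end{corollary}

\begin{proof}
The classes of a full exceptional collection generate $K_0(X_w)$, so the first claim follows from Proposition~\ref{prop:K0}.

Suppose that a direct sum of line bundles is tilting. A nonzero map of line bundles $L\to M$ with $\deg\overline M\leq\deg\overline L$ is a nonzero scalar on $Z_w$, hence an isomorphism. So the distinct summands, ordered by degree, form an exceptional collection. The triangulated subcategory generated by an exceptional collection is admissible \cite[Theorem 3.2]{Bon89}. Here its right orthogonal is zero, since a tilting object is a generator. The collection is therefore full, contradicting the first claim.
\end{proof}

\begin{example}
The Klein cubic~\eqref{klein} is invertible. Indeed, its exponent matrix has determinant $33$, and a critical point satisfies $x_{i-1}^2=-2x_ix_{i+1}$ for all $i$ modulo $5$. The product of these equations shows that one coordinate vanishes, and then they all do. Since $x_1^3$ does not occur in~\eqref{klein}, Corollary~\ref{cor:no} proves Theorem~\ref{main}(a).
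\end{example}

\begin{remark}
As $w$ has just $n$ monomials, Corollary~\ref{cor:no} applies to every $w$ considered in this section except $x_1^d+\cdots+x_n^d$. For that polynomial Conjecture~\ref{conj} is true, by Ishii and Ueda \cite{IU}.
\end{remark}

\section{Length of a full exceptional collection in $\dbcoh{X_w}$}\label{sec:54}

From now on, $w$ is the Klein cubic~\eqref{klein}. For the two counts we need to name the line bundles on $X_w$, and we use the same labels as \cite{FKK}.

\subsection{The groups $\Gamma_w$ and $\Pic(X_w)$}

Fix a primitive $11$th root of unity $\xi$ and put
$$
\rho=\diag(\xi^{q_1},\ldots,\xi^{q_5}),\qquad (q_1,\ldots,q_5)=(1,9,4,3,5).
$$
This matrix preserves $w$. If $\diag(t_1,\ldots,t_5)\in\Gamma_w$, then the ratios $r_i=t_{i+1}/t_i$, indexed modulo $5$, satisfy $r_{i+1}=r_i^{-2}$. They are thus determined by $r_1$, and $1=r_1\cdots r_5=r_1^{11}$. So the scalars have index at most $11$ in $\Gamma_w$, which gives
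$$
\Gamma_w=\gm\times\langle\rho\rangle,\qquad X_w=[Z_w/\langle\rho\rangle].
$$
Since the $q_i$ are distinct in $\FF_{11}=\ZZ/11\ZZ$, each $\rho^j\neq1$ fixes exactly the five coordinate points $p_1,\ldots,p_5\in Z_w$.

For $(a,b)\in\ZZ\times\FF_{11}$, let $\OO(a,b)$ be the line bundle on $X_w$ given by the character $\lambda\rho^j\mapsto\lambda^a\xi^{jb}$ of $\Gamma_w$. We call $a$ its degree and $b$ its \emph{weight}. Two linearizations of $\OO(a)$ differ by a unique character of $\langle\rho\rangle$, so this identifies $\Pic(X_w)$ with $\ZZ\times\FF_{11}$. As $\xi^{-q_i}\rho$ fixes the $i$th basis vector, $\rho$ acts on the fiber of $\OO(a,b)$ at $p_i$ by $\xi^{b-aq_i}$.

\subsection{The Euler form}

We recall the holomorphic Lefschetz formula \cite[Theorem 4.12]{AB68}. If $g$ is an automorphism of finite order of a smooth projective variety $Z$, with finitely many fixed points, and $E$ is a $\langle g\rangle$-equivariant vector bundle, then
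$$
\sum_k(-1)^k\tr\big(g\mid H^k(Z,E)\big)=\sum_{g(p)=p}\frac{\tr(g\mid E_p)}{\det(1-g\mid T_p^*Z)} .
$$

\begin{proposition}\label{prop:54}
Every full exceptional collection in $\dbcoh{X_w}$ has length $54$.
\end{proposition}

\begin{proof}
By the Lefschetz hyperplane theorem and Poincar\'e duality, $H^{\mathrm{even}}(Z_w;\CC)$ has basis $1,H,H^2,H^3$, where $H$ is the hyperplane class. Since $Z_w$ is smooth and projective, $K_0(X_w)$ is the Grothendieck group of equivariant vector bundles on it. For such a bundle $E$, put $\tau_{i,j}(E)=\tr(\rho^j\mid E_{p_i})$, where $1\leq i\leq5$ and $j\in\FF_{11}^\times$. We obtain a homomorphism
$$
v=\big(\ch,(\tau_{i,j})\big)\colon K_0(X_w)\longrightarrow V:=H^{\mathrm{even}}(Z_w;\CC)\oplus\CC^{50}
$$
to a space of dimension $54$. We show that it takes a full exceptional collection $E_1,\ldots,E_r$ to a basis.

The coordinates of $v(\OO(a,b))$ are $1,a,a^2/2,a^3/6$ and the fifty distinct characters $\xi^{j(b-aq_i)}$ of $\ZZ\times\FF_{11}$. These are linearly independent functions of $(a,b)$: summing a relation over $b$ shows that its polynomial part is zero, and distinct characters are independent. So the image of $v$ spans $V$. As the $E_k$ generate $K_0(X_w)$, the $v(E_k)$ span $V$.

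For bundles $E$ and $F$, the space $\Ext^*_{X_w}(E,F)$ is the $\rho$-invariant part of $H^*(Z_w,E^\vee\otimes F)$. Averaging traces over $\langle\rho\rangle$, with Riemann--Roch for the identity and the Lefschetz formula for the other elements, gives
$$
11\,\chi(E,F)=\int_{Z_w}\ch(E^\vee)\ch(F)\td(Z_w)+\sum_{i,j}\frac{\tau_{i,-j}(E)\,\tau_{i,j}(F)}{\det(1-\rho^j\mid T_{p_i}^*Z_w)} .
$$
Hence, for every $E\in K_0(X_w)$, the number $\chi(E,F)$ is a linear function of $v(F)$. The matrix $\chi(E_k,E_l)$ is unitriangular, so the $v(E_l)$ are linearly independent.
\end{proof}

This is Theorem~\ref{main}(b).

\section{Exceptional collections of line bundles on $X_w$}\label{sec:24}

The set $Q=\{q_1,\ldots,q_5\}$ is the group of squares in $\FF_{11}^\times$, and $N=-Q$ is the set of nonsquares. Let $D$ be the set of $(a,b)\in\ZZ\times\FF_{11}$ with $-2\leq a\leq4$ and $b$ as follows:
$$
\begin{array}{c|ccccccc}
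a&-2&-1&0&1&2&3&4\\ \hline
b&0&\notin N&\neq0&\text{any}&\neq0&\notin Q&0
\end{array}
$$

\begin{lemma}\label{lem:pairs}
A sequence $u_1,\ldots,u_r$ in $\Pic(X_w)=\ZZ\times\FF_{11}$ is an exceptional collection if and only if $u_l-u_k\in D$ whenever $k<l$.
\end{lemma}

\begin{proof}
Grade $R=\CC[x_1,\ldots,x_5]/(w)$ by $\deg x_i=(1,q_i)$. By adjunction, the canonical bundle of $X_w$ has class $\deg w-\sum_i\deg x_i=(-2,0)$. Line bundles on the hypersurface $Z_w$ have no $H^1$ or $H^2$. So, by Serre duality, if $u'-u=(a,b)$ then the only possibly nonzero groups $\Ext^k(\OO(u'),\OO(u))$ are
$$
\Ext^0=R_{-a,-b}\qquad\text{and}\qquad\Ext^3=(R_{a-2,b})^*.
$$
In particular, every line bundle is exceptional.

No monomial vanishes in $R$, so for $a\geq0$ we have $R_{a,b}\neq0$ exactly when $b$ is a sum of $a$ elements of $Q$. The set $Q+Q$ is stable under multiplication by $Q$, contains the square $1+3$ and the nonsquare $1+1$, and omits $0$. Hence $Q+Q=\FF_{11}^\times$, and for each $a\geq3$ the sums of $a$ elements of $Q$ fill $\FF_{11}$. Thus $R_{a,b}=0$ precisely when $a<0$, or $a=0$ and $b\neq0$, or $a=1$ and $b\notin Q$, or $(a,b)=(2,0)$. It follows that both displayed groups vanish if and only if $(a,b)\in D$.
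\end{proof}

The set $D$ is stable under $u\mapsto(2,0)-u$. Therefore the \emph{rotation}
$$
(u_1,u_2,\ldots,u_r)\longmapsto(u_2,\ldots,u_r,u_1+(2,0))
$$
preserves exceptional collections, as does any translation.

\begin{proposition}\label{prop:24}
No exceptional collection of line bundles on $X_w$ is longer than $24$.
\end{proposition}

\begin{proof}
It suffices to show that a collection whose degrees all have the same parity has at most $12$ members. If their weights are distinct, there are at most $11$. Otherwise some $u$ precedes some $u'$ of the same weight, and $u'-u$ is $(4,0)$ or $(-2,0)$ by Lemma~\ref{lem:pairs}. In the first case rotate until $u$ comes first. In the second rotate until $u'$ comes first, which turns $u$ into $u'+(4,0)$.

In either case, after a translation the collection begins with $(0,0)$ and contains $(4,0)$. Any other member lies in $D$, so it is $(-2,0)$, $(0,b)$ or $(2,b)$ with $b\neq0$. The first two are impossible, because none of the differences $\pm(6,0)$, $\pm(4,-b)$ lies in $D$. This leaves at most $2+10$ members.
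\end{proof}

The following example attains the bound, and so completes the proof of Theorem~\ref{main}(c). It is a rotation of the collection in \cite[Section 4]{FKK}.

\begin{example}
Write $(a,S)$ for the elements $(a,b)$ with $b\in S$, in any order. The sequence
$$
(0,0),\ (1,Q),\ (2,N),\ (3,0),\ (1,0),\ (2,Q),\ (3,N),\ (4,0)
$$
has $24$ distinct terms. We check that a later term minus an earlier one lies in $D$. This is automatic for differences of degree $0$ or $1$. Among pairs whose degrees differ by $2$, the pair $(3,0),(1,0)$ is the only one with equal weights, and also the only one with the larger degree first. This settles degrees $\pm2$. The remaining differences are $(-1,Q)$, $(3,0)$, $(3,N)$ and $(4,0)$, all of which lie in $D$. By Lemma~\ref{lem:pairs}, the sequence is exceptional.
\end{example}

\end{document}
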